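\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\afgl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\U}{\mathcal U(\afgl)}
\newcommand{\cS}{\mathcal S}
\newcommand{\bT}{\mathbf T}
\newcommand{\afS}{\mathcal S_{\vartriangle}(n,r)_{\Q}}
\newcommand{\afT}{\mathbf T_{\vartriangle}(n,r)}
\newcommand{\Lnr}{\Lambda(n,r)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\te}{\mathtt e}
\newcommand{\tf}{\mathtt f}
\newcommand{\tx}{\mathtt x}
\newcommand{\ty}{\mathtt y}
\newcommand{\one}{\mathtt 1}
\newcommand{\bk}{\mathbf k}
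\newcommand{\bl}{\mathbf l}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The presentation of affine Schur algebras]{A short proof of the presentation\\ of affine Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Liu presented the affine Schur algebra $\afS$ by generators and relations for all $n\geq2$ and $r\geq0$. We give a short proof of their theorem. One count in tensor space and one reordering of monomials take the place of the multiplication formulas and straightening lemmas in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Schur algebras are quotients of quantum $\mathfrak{gl}_n$, and they underlie its geometric construction by Beilinson, Lusztig and MacPherson \cite{BLM}. Doty and Giaquinto \cite{DG} found defining relations for these quotients, in both the classical and the quantum case.

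Affine quantum Schur algebras can be constructed from periodic flags \cite{Lu} or from affine Hecke algebras \cite{Gr}. Presentations were obtained for $n>r$ in \cite{DGr,Mc} and for $n=r$ in \cite[Thm.~5.3.5]{DDF}. For the classical algebra $\afS$, Fu and Liu \cite[Thm.~5.2]{FL} removed the restriction on $r$. Their proof extends the multiplication formulas of \cite[Ch.~6]{DDF} to all root vectors, checks the last defining relation by an induction with these formulas, and straightens monomials $\te^{A^+}\one_\la\tf^{A^-}$ through a sequence of lemmas.

In this paper we reprove their theorem. As in \cite{DG,FL}, we show that a spanning set of the presented algebra maps to a basis. Both halves of this argument can be shortened.

On the side of the Schur algebra, we let several matrices act on \emph{distinct} tensor factors. The resulting operators visibly satisfy the recursion that defines the last relation, and a direct count identifies them with multiples of standard basis elements. This gives both the relation and the basis, without multiplication formulas. On the side of the presented algebra, we keep the idempotent $\one_\la$ at the right end of every monomial. A monomial with more than $\la_j$ factors from column $j$ is then shortened in one step, and positive and negative root vectors need not be distinguished.

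Several ingredients come from earlier work. The number of factors in each column is the ``right content'' of \cite{DG}. Reordering modulo shorter monomials until the last relation applies is the idea behind \cite[Prop.~4.10]{FL}, and the proof of Lemma~\ref{xi} is essentially that of \cite[Cor.~2.2]{FL}. For commuting arguments, \eqref{Drec} is the classical recursion of Frobenius, familiar from multisymmetric functions (cf.\ \cite{BR,Do}). We assume no result proved in \cite{FL}. We quote only the Serre presentation of $\U$ and the description of $\afS$ on tensor space.

The paper is arranged as follows. The two quoted facts are stated in \S2. In \S3 we carry out the count in tensor space and obtain a basis of $\afS$. In \S4 we recall the algebra $\afT$ of Fu and Liu and find a spanning set for it. The isomorphism is Theorem~\ref{main}.

\section{The loop algebra $\afgl$ and the affine Schur algebra}

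Fix $n\geq2$ and $r\geq0$. Let $I=\{1,\dots,n\}$, regarded as $\Z/n\Z$, and let $(c_{i,j})_{i,j\in I}$ be the Cartan matrix of affine type $A_{n-1}$. Let $\Omega$ be the $\Q$-vector space with basis $\{\omega_k\}_{k\in\Z}$. For $i,j\in\Z$, let $E_{i,j}\in\End(\Omega)$ send $\omega_{j+sn}$ to $\omega_{i+sn}$ for all $s\in\Z$ and kill the other basis vectors. Then $E_{i+n,j+n}=E_{i,j}$, and
\begin{equation}\label{prod}
E_{i,j}E_{k,l}=\begin{cases}E_{i,l+j-k}&\text{if } j\equiv k\pmod n,\\0&\text{otherwise.}\end{cases}
\end{equation}
The $E_{i,j}$ with $i\in\Z$ and $j\in I$ form a basis of an algebra isomorphic to $M_n(\Q[t,t^{-1}])$. With the commutator bracket, it is the loop algebra $\afgl$. Juxtaposition of elements of $\afgl$ will always mean composition on $\Omega$.

The following form of the Gabber--Kac theorem \cite{GK} is \cite[Thm.~6.1.1]{DDF}.

\begin{Lem}\label{Serre}
The enveloping algebra $\U$ has generators
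$$E_i=E_{i,i+1},\quad F_i=E_{i+1,i},\quad H_i=E_{i,i},\quad Z_m=\sum_{k\in I}E_{k,k+mn}$$
for $i\in I$ and $m\in\Z\setminus\{0\}$, and defining relations
\begin{itemize}
\item[(U1)] $[H_i,H_j]=0$, $[H_i,E_j]=(\delta_{i,j}-\delta_{i,j+1})E_j$, $[H_i,F_j]=(\delta_{i,j+1}-\delta_{i,j})F_j$;
\item[(U2)] $[E_i,F_j]=\delta_{i,j}(H_i-H_{i+1})$;
\item[(U3)] $(\ad E_i)^{1-c_{i,j}}E_j=0=(\ad F_i)^{1-c_{i,j}}F_j$ for $i\neq j$;
\item[(U4)] each $Z_m$ commutes with all the generators.
\end{itemize}
\end{Lem}

Let $\Theta(n)$ be the set of finite sums $A=\sum_{i\in\Z,\,j\in I}a_{i,j}E_{i,j}$ with $a_{i,j}\in\N$. Put
$$\sigma(A)=\sum_{i\in\Z,\,j\in I}a_{i,j},\qquad A!=\prod_{i\in\Z,\,j\in I}a_{i,j}!,\qquad \co(A)=\Big(\sum_{i\in\Z}a_{i,j}\Big)_{j\in I}.$$
Let $\Theta(n,r)$ consist of the $A$ with $\sigma(A)=r$, and $\Theta^\pm(n)$ of the $A$ with all $a_{j,j}=0$. Let $\Lnr=\{\la\in\N^I\mid\sum_i\la_i=r\}$. For $\la\in\N^I$ write $\diag(\la)=\sum_i\la_iE_{i,i}$.

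The space $\Omega^{\otimes r}$ has the basis $\omega_\bl=\omega_{l_1}\otimes\dots\otimes\omega_{l_r}$, where $\bl\in\Z^r$. The \emph{weight} of $\omega_\bl$ is the $\la\in\Lnr$ with $\la_j=\#\{p\mid l_p\equiv j \pmod n\}$. The group $W=\mathfrak S_r\ltimes\Z^r$ acts on the indices $\bl$ by permuting the coordinates and adding multiples of $n$ to them. Its orbits on pairs $(\bk,\bl)$ are the fibres of the surjection
$$M:\Z^r\times\Z^r\to\Theta(n,r),\qquad M(\bk,\bl)=\sum_{p=1}^rE_{k_p,l_p}.$$
Hence the algebra $\cS=\End_W(\Omega^{\otimes r})$ has the basis $\{[B]\mid B\in\Theta(n,r)\}$, where
$$[B]\,\omega_\bl=\sum_{\bk:\ M(\bk,\bl)=B}\omega_\bk.$$
This is the standard tensor space model of the \emph{affine Schur algebra} $\afS$. That is, $\cS$ is isomorphic to the specialization at $v=1$ of Lusztig's algebra \cite[1.10]{Lu}, and $[B]$ corresponds to the standard basis element written $[B]_1$ in \cite{FL}; see \cite[\S4]{Ya}, \cite[Rem.~3.3]{DY} and \cite[Ch.~3]{DDF}. The element $\pi_\la=[\diag(\la)]$ is the projection onto the span of the $\omega_\bl$ of weight $\la$.

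For $x\in\afgl$, let $x^{(p)}$ denote $x$ acting on the $p$th tensor factor. The action $x\mapsto\sum_px^{(p)}$ of $\afgl$ commutes with $W$, so it defines an algebra homomorphism $\eta_r:\U\to\cS$. We have
$$\eta_r(E_{i,i})=\sum_{\la\in\Lnr}\la_i\pi_\la,\qquad
\eta_r(E_{i,j})=\sum_{\mu\in\Lambda(n,r-1)}[E_{i,j}+\diag(\mu)]\quad(i\neq j).$$
Thus $\eta_r$ is the homomorphism of the same name in \cite{FL}.

\section{A counting formula in affine Schur algebras}

For $x_1,\dots,x_d\in\afgl$ define
$$D(x_1,\dots,x_d)=\sum_{p_1,\dots,p_d\ \text{distinct}}x_1^{(p_1)}\cdots x_d^{(p_d)}\in\cS.$$
It is symmetric in its arguments, and $D(x)=\eta_r(x)$. In the product $D(x_1,\dots,x_{d-1})\eta_r(x_d)$, the matrix $x_d$ acts either at a new place or at the place of exactly one earlier $x_s$. Therefore
\begin{equation}\label{Drec}
\begin{split}
D(x_1,\dots,x_d)={}&D(x_1,\dots,x_{d-1})D(x_d)\\
&-\sum_{s=1}^{d-1}D(x_1,\dots,\widehat{x_s},\dots,x_{d-1},x_sx_d),
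\end{split}
\end{equation}
where the hat marks an omitted argument.

Let $\cL=\{(i,j)\in\Z\times I\mid i\neq j\}$. All products over $\cL$ are taken in one fixed, arbitrary, total order. Let
$$\cP=\{(A,\la)\in\Theta^\pm(n)\times\Lnr\mid\co(A)\leq\la\},$$
where $\leq$ is the componentwise order. The map
$$\cP\to\Theta(n,r),\qquad(A,\la)\mapsto A_\la:=A+\diag(\la-\co(A))$$
is a bijection, since $A$ is the off-diagonal part of $A_\la$ and $\la=\co(A_\la)$.

\begin{Lem}\label{count}
Let $x_1,\dots,x_d$ belong to $\{E_{i,j}\mid(i,j)\in\cL\}$, repetitions being allowed, and let $A=x_1+\dots+x_d$. For $\la\in\Lnr$ we have
$$D(x_1,\dots,x_d)\,\pi_\la=\begin{cases}A!\,[A_\la]&\text{if }\co(A)\leq\la,\\0&\text{otherwise.}\end{cases}$$
\end{Lem}

\begin{proof}
Both sides kill the basis vectors of weight other than $\la$, so let $\omega_\bl$ have weight $\la$. The summand indexed by $(p_1,\dots,p_d)$ is nonzero on $\omega_\bl$ exactly when each $l_{p_s}$ is congruent modulo $n$ to the column index of $x_s$. As the $p_s$ are distinct, this requires $\co(A)\leq\la$. Such a summand sends $\omega_\bl$ to $\omega_\bk$, where $E_{k_{p_s},l_{p_s}}=x_s$ for each $s$, and $k_p=l_p$ at all other places. Thus $M(\bk,\bl)=A_\la$.

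Conversely, suppose that $M(\bk,\bl)=A_\la$. For each $(i,j)\in\cL$ there are $a_{i,j}$ places $p$ with $E_{k_p,l_p}=E_{i,j}$, and $a_{i,j}$ indices $s$ with $x_s=E_{i,j}$. The summands sending $\omega_\bl$ to $\omega_\bk$ correspond to the ways of matching these indices with these places. There are $A!$ of them.
\end{proof}

\begin{Coro}\label{basis}
The elements
$$b_{A,\la}=\Big(\prod_{(i,j)\in\cL}\eta_r(E_{i,j})^{a_{i,j}}\Big)\pi_\la,\qquad(A,\la)\in\cP,$$
form a basis of $\cS$.
\end{Coro}

\begin{proof}
Let $\cS_d$ be the span of the $[A_\la]$ with $\sigma(A)\leq d$, so that $\cS_{-1}=0$ and $\cS_r=\cS$. The off-diagonal entries of $M(\bk,\bl)$ add up to the number of places where $\bk$ and $\bl$ differ. Hence $\cS_d$ consists of the $u\in\cS$ such that every $\omega_\bk$ occurring in any $u\,\omega_\bl$ differs from $\omega_\bl$ in at most $d$ places.

Write $b_{A,\la}=\eta_r(x_1)\cdots\eta_r(x_d)\pi_\la$ with $d=\sigma(A)$, and expand each $\eta_r(x_s)$ as $\sum_px_s^{(p)}$. The terms with distinct places add up to $D(x_1,\dots,x_d)\pi_\la$. Every other term changes fewer than $d$ places. By Lemma~\ref{count},
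$$b_{A,\la}\in A!\,[A_\la]+\cS_{d-1}.$$
So the $b_{A,\la}$ with $\sigma(A)=d$ give a basis of $\cS_d/\cS_{d-1}$ for each $d$.
\end{proof}

\section{The algebra $\afT$ and a spanning set}

We recall \cite[Def.~4.1]{FL}, writing $\varphi_i$ for the elements called $f_i$ there. Let $\varepsilon_i$ ($i\in I$) be the standard basis of $\Z^I$, and let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$.

\begin{Def}\label{T}
The $\Q$-algebra $\bT=\afT$ has generators
$$\te_i,\quad\tf_i,\quad\one_\la,\quad\te_{i,i+mn}\qquad(i\in I,\ \la\in\Lnr,\ m\in\Z\setminus\{0\}).$$
To state its relations, put $\one_\la=0$ for $\la\in\Z^I\setminus\Lnr$, and $\te_{i,i}=\sum_\la\la_i\one_\la$. For $2\leq i\leq n$ and $m\geq1$ put
\begin{align*}
\tx_{i,m}&=[\cdots[[\te_1,\te_{2,2+(m-1)n}],\te_2],\dots,\te_{i-1}],&
\tx_i'&=[\cdots[\te_i,\te_{i+1}],\dots,\te_n],\\
\ty_{i,m}&=[\tf_{i-1},\dots,[\tf_2,[\te_{2,2-(m-1)n},\tf_1]]\cdots],&
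\ty_i'&=[\tf_n,\dots,[\tf_{i+1},\tf_i]\cdots].
\end{align*}
For arbitrary integers $m_s$, define $\varphi_i(m_1)=\te_{i,i+m_1n}$ and
\begin{equation}\label{rec}
\begin{split}
\varphi_i(m_1,\dots,m_d)={}&\varphi_i(m_1,\dots,m_{d-1})\varphi_i(m_d)\\
&-\sum_{s=1}^{d-1}\varphi_i(m_1,\dots,\widehat{m_s},\dots,m_{d-1},m_s+m_d).
\end{split}
\end{equation}
The relations are:
\begin{itemize}
\item[(R1)] $\one_\la\one_\mu=\delta_{\la,\mu}\one_\la$ and $\sum_{\la\in\Lnr}\one_\la=1$;
\item[(R2)] $\te_i\one_\la=\one_{\la+\alpha_i}\te_i$ and $\tf_i\one_\la=\one_{\la-\alpha_i}\tf_i$ for $\la\in\Z^I$;
\item[(R3)] $[\te_i,\tf_j]=\delta_{i,j}(\te_{i,i}-\te_{i+1,i+1})$;
\item[(R4)] $(\ad\te_i)^{1-c_{i,j}}\te_j=0$ for $i\neq j$;
\item[(R5)] $(\ad\tf_i)^{1-c_{i,j}}\tf_j=0$ for $i\neq j$;
\item[(R6)] $[\tx_{i,m},\tx_i']=\te_{1,1+mn}-\te_{i,i+mn}$ for $2\leq i\leq n$ and $m\geq1$;
\item[(R7)] $[\ty_i',\ty_{i,m}]=\te_{1,1-mn}-\te_{i,i-mn}$ for $2\leq i\leq n$ and $m\geq1$;
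\item[(R8)] the $\te_{i,i+mn}$ commute with each other and with all $\one_\la$;
\item[(R9)] $\sum_{i\in I}\te_{i,i+mn}$ commutes with all $\te_j$ and $\tf_j$ for $m\neq0$;
\item[(R10)] $\varphi_i(m_1,\dots,m_d)\one_\la=0$ if $m_1,\dots,m_d$ are nonzero and $\la_i<d$.
\end{itemize}
\end{Def}

Relations (R6) and (R7) are identities in $\afgl$ when $\te_i,\tf_i,\te_{i,i+mn}$ are replaced by $E_i,F_i,E_{i,i+mn}$. Indeed, by \eqref{prod}, $\tx_{i,m}$ becomes $E_{1,i+(m-1)n}$, $\tx_i'$ becomes $E_{i,n+1}$, and
\begin{equation}\label{R6}
[E_{1,i+(m-1)n},E_{i,n+1}]=E_{1,1+mn}-E_{i,i+mn}.
\end{equation}
Transposing the identity (R6) gives (R7).

\begin{Lem}\label{xi}
There is a surjective algebra homomorphism $\xi_r:\U\to\bT$ with $\xi_r(E_i)=\te_i$, $\xi_r(F_i)=\tf_i$ and $\xi_r(E_{i,i+mn})=\te_{i,i+mn}$ for all $i\in I$ and $m\in\Z$.
\end{Lem}

\begin{proof}
Send $E_i,F_i,H_i,Z_m$ to $\te_i,\tf_i,\te_{i,i},\sum_k\te_{k,k+mn}$. Then (U1) follows from (R1) and (R2), (U2) from (R3), (U3) from (R4) and (R5), and (U4) from (R8) and (R9). So Lemma~\ref{Serre} yields a homomorphism $\xi_r$.

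Put $u_{i,m}=\xi_r(E_{i,i+mn})-\te_{i,i+mn}$. By construction, $u_{i,0}=0$ and $\sum_iu_{i,m}=0$. Let $m\geq1$ and assume that $u_{2,m-1}=0$. Applying $\xi_r$ to \eqref{R6} and subtracting (R6) gives $u_{1,m}=u_{i,m}$ for all $i$. These $n$ equal elements have sum zero, so they vanish. The same induction with (R7) covers $m<0$.

Finally, (R1) gives
$$\prod_{i\in I}\binom{\te_{i,i}}{\la_i}=\sum_{\mu\in\Lnr}\prod_{i\in I}\binom{\mu_i}{\la_i}\one_\mu=\one_\la\qquad(\la\in\Lnr).$$
Hence the image of $\xi_r$ contains every generator.
\end{proof}

We may now write $\te_{i,j}=\xi_r(E_{i,j})$ for all $i\in\Z$ and $j\in I$. For $A\in\Theta^\pm(n)$, put $\te^A=\prod_{(i,j)\in\cL}\te_{i,j}^{a_{i,j}}$. Let $\bT_d$ be the span of all products of at most $d$ elements $\te_{i,j}$, with $\bT_{-1}=0$. By Lemma~\ref{xi}, $\bT=\bigcup_d\bT_d$. Since the commutator of two elements $\te_{i,j}$ lies in $\bT_1$, permuting the factors of a product of $d$ of them changes it by an element of $\bT_{d-1}$. Also, induction on $d$ in \eqref{rec} gives
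\begin{equation}\label{lead}
\te_{j,j+m_1n}\cdots\te_{j,j+m_dn}-\varphi_j(m_1,\dots,m_d)\in\bT_{d-1}.
\end{equation}

\begin{Prop}\label{span}
The elements $\te^A\one_\la$ with $(A,\la)\in\cP$ span $\bT$.
\end{Prop}

\begin{proof}
Fix $\la\in\Lnr$, and let $x$ be a product of $d$ elements $\te_{i,j}$. By (R1) and induction on $d$, it suffices to show that $x\one_\la$ is congruent modulo $\bT_{d-1}\one_\la$ either to $0$ or to some $\te^A\one_\la$ with $(A,\la)\in\cP$. For this purpose we may reorder the factors of $x$ freely.

If some factor is $\te_{j,j}$, move it to the right end. As $\te_{j,j}\one_\la=\la_j\one_\la$, we get $x\one_\la\in\bT_{d-1}\one_\la$. Otherwise $x$ is a reordering of some $\te^A$, and we are done if $\co(A)\leq\la$.

In the remaining case, there is a $j\in I$ such that $x$ has at least $\la_j+1$ factors with column index $j$. Choose exactly $\la_j+1$ of them, move them to the right end, and arrange their product as $yz$. Here
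$$y=\te_{j,j+m_1n}\cdots\te_{j,j+m_cn}\qquad(c\geq0,\ \text{all }m_s\neq0),$$
and $z$ is a product of $\la_j+1-c$ factors $\te_{i,j}$ with $i\not\equiv j\pmod n$. It is enough to prove that $yz\one_\la\in\bT_{\la_j}\one_\la$.

Each factor of $z$ satisfies $[\te_{j,j},\te_{i,j}]=-\te_{i,j}$, by \eqref{prod}. Thus $\te_{j,j}z\one_\la=(c-1)z\one_\la$. Since $\one_\mu\te_{j,j}=\mu_j\one_\mu$, it follows that
$$z\one_\la=\sum_{\mu\in\Lnr,\ \mu_j=c-1}\one_\mu z\one_\la.$$
If $c=0$, the sum is empty and $z\one_\la=0$. If $c\geq1$, then (R10) says that $\varphi_j(m_1,\dots,m_c)$ kills every $\one_\mu$ in the sum. Hence, by \eqref{lead},
\[
yz\one_\la=\big(y-\varphi_j(m_1,\dots,m_c)\big)z\one_\la\in\bT_{c-1}\bT_{\la_j+1-c}\one_\la\subseteq\bT_{\la_j}\one_\la.\qedhere
\]
\end{proof}

\section{The isomorphism theorem}

\begin{Thm}[Fu--Liu]\label{main}
For all $n\geq2$ and $r\geq0$, there is an algebra isomorphism $\bar\eta_r:\afT\to\afS$ with $\bar\eta_r\circ\xi_r=\eta_r$. Thus the generators in Definition~\ref{T} and the relations {\rm(R1)--(R10)} are a presentation of $\afS$.
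\end{Thm}

\begin{proof}
Consider the assignment
$$\te_i\mapsto\eta_r(E_i),\quad\tf_i\mapsto\eta_r(F_i),\quad\one_\la\mapsto\pi_\la,\quad\te_{i,i+mn}\mapsto\eta_r(E_{i,i+mn}).$$
It sends $\te_{i,i}$ to $\eta_r(E_{i,i})$. The $\pi_\la$ are the weight projections, and $\eta_r(E_i)$, $\eta_r(F_i)$, $\eta_r(E_{i,i+mn})$ shift weights by $\alpha_i$, $-\alpha_i$, $0$ respectively. This gives (R1), (R2) and the part of (R8) involving $\one_\la$. The rest of (R3)--(R9) are commutator identities that already hold in $\afgl$.

For (R10), note that $E_{i,i+mn}E_{i,i+m'n}=E_{i,i+(m+m')n}$. So \eqref{rec} and \eqref{Drec} are the same recursion with the same initial values, and
$$\varphi_i(m_1,\dots,m_d)\mapsto D(E_{i,i+m_1n},\dots,E_{i,i+m_dn}).$$
If all $m_s$ are nonzero and $\la_i<d$, this operator kills $\pi_\la$ by Lemma~\ref{count}.

The assignment therefore defines a homomorphism $\bar\eta_r:\bT\to\cS$. The maps $\bar\eta_r\circ\xi_r$ and $\eta_r$ agree on the generators in Lemma~\ref{Serre}, so they are equal. Consequently $\bar\eta_r(\te^A\one_\la)=b_{A,\la}$ for all $(A,\la)\in\cP$. The elements on the left span $\bT$ by Proposition~\ref{span}, and those on the right form a basis of $\cS$ by Corollary~\ref{basis}. Hence $\bar\eta_r$ is bijective.
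\end{proof}

\begin{Rem}
Lemma~\ref{xi} does not use (R10), and Proposition~\ref{span} uses it only for $d=\la_i+1$. So the theorem remains true when (R10) is imposed only in that case.
\end{Rem}

\end{document}
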